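# Periodically hostile environments: the blocking criterion, the blocking rate and the limiting speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Hamel studied the minimal speeds $c_n^*(e)$ of pulsating fronts when the death rate outside a periodic set $\Omega$ tends to infinity. They gave a sufficient condition for $c_n^*(e)\to0$ and, for constant diffusion, two sufficient conditions for a positive limit. We prove that their blocking condition is also necessary, for every diffusion matrix. In blocked directions we find the exact asymptotics of $c_n^*(e)$ in terms of an Agmon distance. In all directions we identify the limit of $c_n^*(e)$. Finally, we determine exactly which speeds are attained by monotone pulsating fronts of the Dirichlet problem. No KPP assumption is used.

## 1. Introduction

### 1.1 Setting

We use the setting of Guo and Hamel [GH]. "Periodic" refers to the lattice $\Lambda=L_1\mathbb Z\times\dots\times L_N\mathbb Z$, and $e$ always denotes a unit vector. The matrix field $A\in C^{1,\alpha}(\mathbb R^N)$ is periodic, symmetric and positive definite. We write
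$$Lu=\nabla\cdot(A\nabla u),\qquad |\xi|_A^2=A(x)\xi\cdot\xi .$$

The set $\Omega\ne\emptyset,\mathbb R^N$ is open, periodic and of class $C^{2,\alpha}$, and need not be connected. It is a finite disjoint union of sets $\Omega_i=\omega_i+\Lambda$, $1\le i\le J$, where each $\omega_i$ is a component of $\Omega$. Consider
$$u_t-Lu=f_n(x,u)\quad\text{in }\mathbb R^N \tag{1.1}$$
and the Dirichlet problem
$$u_t-Lu=F(x,u)\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega. \tag{1.2}$$

The functions $f_n$ and $\partial_uf_n$ are continuous on $\mathbb R^N\times[0,\infty)$ and periodic in $x$. Each $f_n$ is $C^{0,\alpha}$ in $x$, locally uniformly in $u$, and $\zeta_n:=\partial_uf_n(\cdot,0)\in C^{0,\alpha}$. We assume $f_n(x,0)=0$ and $f_n(x,M)\le0$ for a fixed $M>0$. Put $g_n=f_n/u$, with $g_n(\cdot,0)=\zeta_n$. The hostility assumption is
$$f_n=F\ \text{ for }x\in\overline\Omega,\qquad f_{n+1}\le f_n,\qquad g_n\to-\infty\ \text{ locally uniformly in }(\mathbb R^N\setminus\overline\Omega)\times[0,\infty).$$
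Every problem (1.2) with these properties on $\overline\Omega$ arises in this way: extend $A$ and $F$, and subtract $n\operatorname{dist}(x,\Omega)u$. We put $\zeta=F_u(\cdot,0)$.

For $\xi\in\mathbb R^N$, let $h_n(\xi)$ be the principal eigenvalue defined by
$$(L+\zeta_n)\psi=h_n(\xi)\psi,\qquad \psi=e^{-\xi\cdot x}\varphi,\quad \varphi>0\text{ periodic}. \tag{1.3}$$
Define $h^i(\xi)$ in the same way for $L+\zeta$ in $\Omega_i$, with $\varphi=0$ on $\partial\Omega_i$. Set
$$h=\max_i h^i,\qquad r=h(0),\qquad c_{\rm lin}(e)=\inf_{\lambda>0}\frac{h(\lambda e)}{\lambda}.$$
**Throughout we assume $r>0$.** In the notation of [GH], $r=-\lambda_{1,D}$.

A *pulsating front* of speed $c>0$ connecting $0$ to $q$ is a solution $W(x\cdot e-ct,x)$ such that $W(s,x)$ is periodic in $x$, nonincreasing in $s$, and satisfies $W(-\infty,\cdot)=q$ and $W(+\infty,\cdot)=0$.

Equation (1.1) has a minimal positive steady state $p_n$, and fronts connecting $0$ to $p_n$ have a minimal speed $c_n^*(e)>0$. As $n\to\infty$, $p_n$ decreases to a steady state $p_\infty$ of (1.2), and $c_n^*(e)$ decreases to a limit $c^*(e)\ge0$. The direction $e$ is *blocked* if $c^*(e)=0$.

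### 1.2 Previous results

Theorem 1.4 and Remark 4.1 of [GH] give the following.

1. If every component of $\Omega$ is bounded in the direction $e$, then $c^*(e)=0$. No rate is given.
2. If $A$ is constant, then $c^*(e)>0$ when $\Omega$ contains a slab not orthogonal to $e$. The same holds when $\Omega$ contains a straight cylinder whose axis is an eigenvector of $A$ not orthogonal to $e$. The optimality of these conditions is left open there, even for constant $A$.
3. One has $c^*(e)\ge c_{\rm lin}(e)$, with equality if all $f_n$ are of KPP type.
4. For $c\ge c^*(e)$, $c>0$, problem (1.2) has a front connecting $0$ to some nontrivial steady state. This state is identified only in the KPP case, and slower fronts are not excluded.

To my knowledge these are still the best results on this problem.

Dirichlet fronts are also known in straight cylinders [V, MN] and, for KPP reactions, in planar periodic cylinders [LZ]. Later work on periodic media treats the whole space [AG, R, GHR] or no-flux boundary conditions [D, DR]. For KPP equations in dimension one, there are explicit formulas for piecewise constant media [SKT] and for the limit of large periods [HNR].

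### 1.3 New results

For a component $\omega$ of $\Omega$, let $\Gamma_\omega=\{k\in\Lambda:\omega+k=\omega\}$. Let $V$ be the linear span of all the groups $\Gamma_\omega$, and let $P$ be the orthogonal projection onto $V$.

**Theorem A (blocking criterion).** *There is $C>0$ such that, for every $e$,*
$$C^{-1}|Pe|\le c_{\rm lin}(e)\le c^*(e)\le C|Pe|.$$
*In particular, $c^*(e)=0$ if and only if every component of $\Omega$ is bounded in the direction $e$. The Freidlin–Gärtner speed $w_n^*(e)=\inf_{e'\cdot e>0}c_n^*(e')/(e'\cdot e)$ has a positive limit if and only if $e\in V$.*

A rate of blocking requires a scale for the death rate. For Theorem B only, assume:

**(S)** There are numbers $\kappa_n\to\infty$ and a bounded, continuous, positive function $\rho$ on $\mathbb R^N\setminus\overline\Omega$ such that $\kappa_n^{-2}g_n(x,u)\to-\rho(x)$ locally uniformly in $(\mathbb R^N\setminus\overline\Omega)\times[0,M]$. Moreover $\|\zeta_n\|_\infty=O(\kappa_n^2)$.

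The model case is $f_n=f_0-n\rho(x)u$ with $\kappa_n=\sqrt n$. Extend $\rho$ by $0$ on $\overline\Omega$; a jump across $\partial\Omega$ is allowed. Define
$$D(x,y)=\inf_\gamma\int_0^1\sqrt{\rho(\gamma)\,A(\gamma)^{-1}\dot\gamma\cdot\dot\gamma}\;dt,\qquad \mu(e)=\inf_{k\in\Lambda,\ k\cdot e>0}\frac{D(0,k)}{k\cdot e},$$
where $\gamma$ runs over Lipschitz paths from $x$ to $y$.

**Theorem B (blocking rate).** *Assume (S) and let $e$ be blocked. Then $\mu(e)>0$ and*
$$\lim_{n\to\infty}\kappa_n\,c_n^*(e)=\frac{r}{\mu(e)}.$$

Thus the leading term depends on $F$ only through $r$, even when $F$ is far from KPP.

For a periodic steady state $0\le q\le M$ of (1.2), let $U_q$ solve (1.2) with initial datum $q\,\mathbf 1_{\{x\cdot e\le0\}}$. Its spreading speed is
$$c_q(e)=\inf\Big\{c>0:\ \lim_{t\to\infty}\ \sup_{x\in\Omega,\ x\cdot e\ge ct}U_q(t,x)=0\Big\}.$$

**Theorem C (limiting speed).** *For every $e$,*
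$$c^*(e)=\max\{c_{\rm lin}(e),\,c_{p_\infty}(e)\}.$$
*If $J=1$, in particular if $\Omega$ is connected, then $c^*(e)=c_{p_\infty}(e)$.*

Either term in the maximum can be strictly larger than the other; see Section 7.

**Theorem D (Dirichlet fronts).** *Let $J=1$, let $p$ be the minimal positive steady state of (1.2), and let $c>0$. Problem (1.2) has a pulsating front of speed $c$ in the direction $e$ connecting $0$ to $p$ if and only if $c\ge c_p(e)$. Moreover $C^{-1}|Pe|\le c_p(e)\le C|Pe|$.*

Theorem D concerns (1.2) only. For general $\Omega$ it therefore applies to each $\Omega_i$ with $h^i(0)>0$.

Several tools below are classical: the logarithmic transform [ES], the Agmon distance [A], exponential tilting from large deviations, and the perturbation of fronts by exponentials [FM, Ro]. The proof of Theorem C is guided by the principle that pushed fronts are steep [Ro, G]. We prove the version we need, uniformly in $n$.

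## 2. Preliminaries

We quote the following facts from [GH, Proposition 1.1, Theorems 1.2–1.4 and Section 4]. Fact (K3) is obtained there from Weinberger's theory [W].

**(K1)** The maps $\lambda\mapsto h_n(\lambda e)$ are convex, $h_n(\xi)\ge h_n(0)\ge r$, and $h_n(\xi)\downarrow h(\xi)$. Also
$$c_n^*(e)\ge\inf_{\lambda>0}h_n(\lambda e)/\lambda\ge c_{\rm lin}(e).$$

**(K2)** The $p_n$ are periodic and $0<p_n\le M$. They decrease to $0$ a.e. outside $\Omega$. In $\Omega$ they decrease to a periodic steady state $p_\infty\in C^{2,\alpha}(\overline\Omega)$ of (1.2), and $p_\infty\not\equiv0$.

If $J=1$, then (1.2) has a minimal bounded positive steady state $p$. It is periodic, satisfies $p\le p_\infty$, and attracts locally uniformly every solution with uniformly continuous datum $0<u_0\le p$.

**(K3)** Equation (1.1) has a front of speed $c_n^*(e)$ connecting $0$ to $p_n$. If $0<\eta<\min p_n$ and $c<c_n^*(e)$, the solution $v$ of (1.1) with datum $\eta\mathbf 1_{\{x\cdot e\le0\}}$ satisfies
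$$\sup_{x\cdot e\le ct}|v(t,x)-p_n(x)|\to0\qquad(t\to\infty).$$

**(K4)** If $J=1$, $c>0$ and $c\ge c^*(e)$, then (1.2) has a front of speed $c$ connecting $0$ to a steady state $q$ with $0<q\le p_\infty$ in $\Omega$.

**Conventions.** We write $a\asymp b$ if $a/b$ lies between two positive constants. Put
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad O_\sigma=\{x:\operatorname{dist}(x,\Omega)<\sigma\}.$$
By periodicity, $g_n\to-\infty$ uniformly on $(\mathbb R^N\setminus O_\sigma)\times[0,M]$. By smoothness and periodicity, we can fix $\sigma_0>0$ such that distinct components of $\Omega$ have disjoint $3\sigma_0$-neighbourhoods. A *$\sigma$-cutoff* is a smooth periodic function $0\le\chi\le1$ that equals $1$ on $O_\sigma$ and is supported in $O_{2\sigma}$.

By Hopf's lemma, positive periodic Dirichlet eigenfunctions and steady states in $\Omega_i$ are $\asymp d$. If $(\ell,\varphi)$ is the principal eigenpair of $L+b$ at $\xi=\lambda e$, in the sense of (1.3), then
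$$E=e^{-\lambda(x\cdot e-ct)}\varphi\quad\text{satisfies}\quad E_t-LE=(b+c\lambda-\ell)E. \tag{2.1}$$

We use the comparison principle for bounded functions that are locally maxima of subsolutions or minima of supersolutions. As usual, each branch needs to satisfy its differential inequality only where it realizes the maximum or minimum.

**Lemma 2.1.** *For $\xi\in\mathbb R^N$ the following are equivalent.*

*(a) $P\xi=0$.*

*(b) There is a smooth $\vartheta$ such that $\vartheta-\xi\cdot x$ is periodic and $\nabla\vartheta=0$ on $O_{\sigma_0}$.*

*(c) The function $\xi\cdot x$ is bounded on each component of $\Omega$.*

*Proof.* Assume (a). Set $\vartheta_0=\xi\cdot k$ on the $3\sigma_0$-neighbourhood of $\omega_i+k$. This is well defined because $\xi\perp\Gamma_{\omega_i}$. With a $\sigma_0$-cutoff $\chi$, the function $\vartheta=\chi\vartheta_0+(1-\chi)\,\xi\cdot x$ satisfies (b).

If (b) holds, then $\vartheta$ is constant on each component and $\vartheta-\xi\cdot x$ is bounded. This gives (c).

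Finally, if $x\in\omega$ and $k\in\Gamma_\omega$, then $x+\mathbb Zk\subset\omega$. Hence (c) implies (a). ∎

**Lemma 2.2.** *Let $\bar u>0$ be $C^{1,2}$ on $[0,\infty)\times\mathbb R^N$, with $(\bar u_t-L\bar u)/\bar u\ge g_n(x,\bar u)$ wherever $\bar u\le M$. If $\bar u\asymp e^{-\lambda(x\cdot e-ct)}$ for some $\lambda>0$, then $c_n^*(e)\le c$.*

*Proof.* The supersolution $\min(\bar u,M)$ lies initially above $\eta\mathbf 1_{\{x\cdot e\le0\}}$ for small $\eta$. For every $c'>c$ it tends to $0$ on $\{x\cdot e=c't\}$. Now apply (K3). ∎

## 3. Proof of Theorem A

**Lower bound.** Let $\psi$ be as in (1.3) and put $S=-\log\psi$. Then $S-\xi\cdot x$ is periodic and
$$|\nabla S|_A^2=LS+h_n(\xi)-\zeta_n. \tag{3.1}$$

Fix a component $\omega$ and $k\in\Gamma_\omega$. Choose a smooth path $\gamma$ in $\omega$ from a point $x_0$ to $x_0+k$. Choose $\delta>0$ and $\chi\in C_c^\infty(\omega)$ equal to $1$ on the $\delta$-neighbourhood of $\gamma$.

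Multiply (3.1) by $\chi^2$, integrate by parts and use Young's inequality. Since $\zeta_n=\zeta$ in $\omega$ and $h_n(\xi)\ge r>0$, we get
$$\int\chi^2|\nabla S|_A^2\le4\int|\nabla\chi|_A^2+2\int(h_n(\xi)-\zeta)\chi^2\le Ch_n(\xi),$$
with $C$ independent of $n$ and $\xi$.

For every $|y|<\delta$,
$$\xi\cdot k=S(x_0+k+y)-S(x_0+y)=\int_0^1\nabla S(\gamma(t)+y)\cdot\dot\gamma(t)\,dt .$$
Averaging in $y$ and using Cauchy–Schwarz gives $|\xi\cdot k|^2\le Ch_n(\xi)$. Apply this to finitely many vectors $k$ that span $V$, and let $n\to\infty$:
$$|P\xi|^2\le Ch(\xi). \tag{3.2}$$
Since also $h\ge r$, we have $h(\xi)\ge\sqrt{r/C}\,|P\xi|$. Therefore $c_{\rm lin}(e)\ge\sqrt{r/C}\,|Pe|$. By (K1), $c^*\ge c_{\rm lin}$.

**Upper bound.** Take $\vartheta$ from Lemma 2.1 with $\xi=e-Pe$. Fix $\lambda>0$ with $\lambda|Pe|\le1$, and put
$$S=\lambda(Pe\cdot x+\vartheta),\qquad \bar u=e^{Kt-S}.$$
Then $(\bar u_t-L\bar u)/\bar u=K+LS-|\nabla S|_A^2$.

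On $O_{\sigma_0}$, the gradient $\nabla S=\lambda Pe$ is a constant vector of length at most $1$. We can therefore choose $K>0$, independent of $\lambda$ and $e$, so that this quotient exceeds $\max_{\mathbb R^N\times[0,M]}g_0$ there. Outside $O_{\sigma_0}$ the quotient is bounded, so it exceeds $g_n$ for large $n$.

Lemma 2.2 gives $c^*(e)\le K/\lambda$. Letting $\lambda\uparrow1/|Pe|\in(0,\infty]$ yields $c^*(e)\le K|Pe|$.

**Consequences.** The blocking criterion follows from Lemma 2.1. By monotonicity in $n$,
$$\lim_n w_n^*(e)=\inf_{e'\cdot e>0}\frac{c^*(e')}{e'\cdot e}.$$
If $e\in V$, then $e'\cdot e\le|Pe'|$, so this infimum is at least $C^{-1}$. If $e\notin V$, the choice $e'=(e-Pe)/|e-Pe|$ shows that it is $0$. ∎

## 4. Proof of Theorem B

Call $\nu\ge0$ *admissible* if there is a Lipschitz function $S$ such that $S-\nu e\cdot x$ is periodic and $|\nabla S|_A^2\le\rho$ a.e.

**Lemma 4.1.**

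*(a) Let $\nu$ be admissible and $0<\nu'<\nu$. There are $\sigma>0$, $\theta\in(0,1)$ and a smooth $S$ such that $S-\nu'e\cdot x$ is periodic, $\nabla S=0$ on $O_{3\sigma}$, and $|\nabla S|_A^2\le\theta\rho$ everywhere.*

*(b) The largest admissible number is $\mu(e)$. It is positive if $Pe=0$.*

*Proof.* (a) Let $S$ be a function that makes $\nu$ admissible. It is constant on each component of $\Omega$. Extend these constants to a locally constant function $S_0$ on $O_{3\sigma_0}$. Then $S-S_0$ is periodic there.

Let $\chi$ be a $\sigma_0$-cutoff and let $T_\varepsilon$ denote truncation to $[-\varepsilon,\varepsilon]$. Set $S_1=S-\chi T_\varepsilon(S-S_0)$. Then $S_1=S_0$ on $O_{4\sigma}$ for some $\sigma>0$. Almost everywhere,
$$\nabla S_1=\big(1-\chi\mathbf 1_{\{|S-S_0|<\varepsilon\}}\big)\nabla S-T_\varepsilon(S-S_0)\nabla\chi .$$
Since $\rho$ has a positive lower bound on the support of $\nabla\chi$, we get $|\nabla S_1|_A\le(1+C\varepsilon)\sqrt\rho$, with $C$ independent of $\varepsilon$.

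Outside $O_\sigma$, the function $\rho$ is uniformly continuous and has a positive lower bound. Hence a sufficiently fine mollification $S_2$ of $S_1$ satisfies $\nabla S_2=0$ on $O_{3\sigma}$ and $|\nabla S_2|_A\le(1+2C\varepsilon)\sqrt\rho$ everywhere. For small $\varepsilon$, the function $(\nu'/\nu)S_2$ has the required properties.

(b) Integrating the gradient of the function from (a) along paths from $0$ to $k$ gives $\nu'k\cdot e\le D(0,k)$. So every admissible number is at most $\mu(e)$.

Conversely, put
$$S(x)=\inf_{k\in\Lambda}\{D(x,k)+\mu(e)\,k\cdot e\}.$$
Since $D(0,k)=D(0,-k)$, we have $S(0)=0$. Hence $S$ is finite and $|S(x)-S(y)|\le D(x,y)$. Thus $S$ is Lipschitz, and $|\nabla S|_A^2\le\rho$ at each point of differentiability outside $\partial\Omega$. Also $S(x+k)=S(x)+\mu(e)k\cdot e$. So $\mu(e)$ is admissible.

If $Pe=0$, a small multiple of the function $\vartheta$ of Lemma 2.1 shows that $\mu(e)>0$. ∎

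By Theorem A, a blocked direction satisfies $Pe=0$. Hence $\mu(e)>0$.

**Lower bound.** Fix $\nu>\mu(e)$ and put $\lambda_n=\nu\kappa_n$. We claim that $h_n(\lambda_ne)\to\infty$.

Suppose instead that this sequence is bounded along a subsequence. Let $\psi_n$ solve (1.3) with $\xi=\lambda_ne$. Put $S_n=-\kappa_n^{-1}\log\psi_n$, normalized to have mean zero on a period cell. By (3.1),
$$|\nabla S_n|_A^2=\kappa_n^{-1}LS_n+\kappa_n^{-2}\big(h_n(\lambda_ne)-\zeta_n\big).$$
By (S), the last term tends to $\rho$ in $L^1_{\rm loc}$. Integration over a cell shows that $S_n$ is bounded in $H^1_{\rm loc}$.

Let $S$ be a weak limit. Then $S-\nu e\cdot x$ is periodic. Test the equation with $0\le\chi\in C_c^\infty(\mathbb R^N)$. The term $\kappa_n^{-1}\int A\nabla S_n\cdot\nabla\chi$ tends to $0$, so weak lower semicontinuity gives
$$\int\chi|\nabla S|_A^2\le\int\chi\rho .$$
Thus $|\nabla S|_A^2\le\rho$ a.e., and $\nu$ is admissible. This contradicts Lemma 4.1 and proves the claim.

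For $0<\lambda\le\lambda_n$ we have $h_n(\lambda e)/\lambda\ge r/\lambda_n$. For $\lambda\ge\lambda_n$ and large $n$, convexity and the claim give
$$\frac{h_n(\lambda e)}\lambda\ge\frac{h_n(\lambda_ne)-h_n(0)}{\lambda_n}\ge\frac r{\lambda_n}.$$
By (K1), $\liminf\kappa_nc_n^*(e)\ge r/\nu$. Let $\nu\downarrow\mu(e)$.

**Upper bound.** Without the KPP condition, solutions of the linearized equation need not be supersolutions. We correct one by a bounded factor, which speeds up the growth in a patch once the density there is no longer small.

Fix $0<\nu<\mu(e)$ and $r'>r$. Take $S,\sigma,\theta$ from Lemma 4.1(a), with $S-\nu e\cdot x$ periodic. Fix $m$ with $h_m(0)<r'$, and let $\varphi$ be the corresponding periodic eigenfunction on $\mathbb R^N$. Choose $\delta\in(0,M)$ and $K\ge1$ such that
$$g_m(x,u)-\zeta_m(x)+h_m(0)\le\begin{cases}r'&\text{if }0\le u\le\delta,\\ r'K&\text{if }\delta\le u\le M.\end{cases} \tag{4.1}$$

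Let $b\ge1$ be a smooth function on $\mathbb R$ that equals $1$ outside a compact set and equals $K$ on the interval
$$[\log(\delta/\max\varphi),\ \log(M/\min\varphi)].$$
Let $\Theta$ solve $\Theta'=b(\Theta)$ on $\mathbb R$. Then $B(z)=\Theta(z)-z$ is bounded and nondecreasing. With a $\sigma$-cutoff $\chi$, define for $n\ge m$
$$z=r't-\kappa_nS(x),\qquad \bar u=\varphi(x)\exp\big(z+\chi(x)B(z)\big),\qquad Q=\frac{\bar u_t-L\bar u}{\bar u}.$$
We check that, for large $n$, $Q\ge g_n(x,\bar u)$ wherever $\bar u\le M$.

* In $O_\sigma$ we have $\nabla z=0$ and $\bar u=\varphi e^{\Theta(z)}$. By (4.1),
$$Q=r'b\big(\log(\bar u/\varphi)\big)+\zeta_m-h_m(0)\ge g_m(x,\bar u)\ge g_n(x,\bar u).$$
* In $O_{3\sigma}\setminus O_\sigma$ we still have $\nabla z=0$. Hence $Q\ge-C$ with $C$ independent of $n$, while $g_n\to-\infty$ uniformly.
* Outside $O_{3\sigma}$ we have $\bar u=\varphi e^z$ locally. Hence $Q\ge-\theta\rho\kappa_n^2-C(1+\kappa_n)$. In this region $g_n=-(\rho+o(1))\kappa_n^2$ uniformly, and $\rho$ has a positive lower bound.

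For fixed $n$ we have $\bar u\asymp\exp(r't-\kappa_n\nu\,x\cdot e)$. Lemma 2.2 gives $c_n^*(e)\le r'/(\kappa_n\nu)$ for large $n$. Let $r'\downarrow r$ and $\nu\uparrow\mu(e)$. ∎

## 5. The formula for the limiting speed

This section proves the first assertion of Theorem C. Write $\mathcal N[u]=u_t-Lu-F(x,u)$.

**Lemma 5.1.** *Let $\beta\ge0$ be smooth and nondecreasing on $\mathbb R$, with $\beta$ and $\beta'$ bounded. Let $c>0$, and let $w=W(x\cdot e-ct,x)$ solve*
$$\mathcal N[w]=-\beta(x\cdot e-ct)\,w\ \text{ in }\mathbb R\times\Omega_i,\qquad w=0\ \text{ on }\mathbb R\times\partial\Omega_i .$$
*Assume that $0\le W\le M$, that $W\not\equiv0$, that $W$ is periodic in $x$ and nonincreasing in $s$, and that $W(+\infty,\cdot)=0$.*

*Then $Y=-W_s$ satisfies $Y\le Cd$ everywhere, and $Y\asymp d$ on $\{|s|\le R\}$ for each $R$. For any $c'>0$, the function $\hat w=W(s,x)$ with $s=x\cdot e-c't$ satisfies*
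$$\mathcal N[\hat w]=(c'-c)Y(s,x)-\beta(s)\hat w. \tag{5.1}$$

*Proof.* By Schauder estimates, $y=w_t=cY\ge0$ is bounded. Apply parabolic $L^q$ estimates to the time difference quotients of $w$. They show that $y$ is a strong solution of
$$y_t-Ly=(F_u(x,w)-\beta)y+c\beta'w\ge-Cy,$$
that $y$ vanishes on the boundary, and that $\nabla y$ is bounded and continuous up to the boundary. In particular $y\le Cd$.

Suppose $y(t_0,x_0)=0$ with $x_0$ in a component $\omega$. The strong maximum principle gives $y=0$ on $(-\infty,t_0]\times\omega$. Since $w\to0$ as $t\to-\infty$, we get $w=0$ there. By uniqueness $w=0$ on $\mathbb R\times\omega$, and by periodicity $W\equiv0$, a contradiction.

So $y>0$. By Hopf's lemma, $y/d$ has a positive lower bound on bounded sets. Periodicity extends this bound to $\{|s|\le R\}$. Finally, (5.1) follows from $\hat w(t,x)=w(c't/c,x)$. ∎

### 5.1 Lower bound

We know that $c^*\ge c_{\rm lin}$.

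The function $p_n-p_\infty\ge0$ is positive on $\partial\Omega$. By the strong maximum principle and periodicity, it has a positive minimum on $\overline\Omega$. The profile of the front of speed $c_n^*(e)$ converges uniformly as $s\to\pm\infty$, by Dini's theorem.

A time translate of this front therefore lies above $p_\infty\mathbf 1_{\{x\cdot e\le0\}}$ at $t=0$. It is a supersolution of (1.2), so $c_{p_\infty}(e)\le c_n^*(e)$. Let $n\to\infty$.

### 5.2 Upper bound

Suppose $c_{\rm lin}(e)<c'<c<c^*(e)$. It suffices to prove that $c_{p_\infty}(e)\ge c'$.

The map $\lambda\mapsto h(\lambda e)$ is convex, hence continuous. So there are $0<\lambda'<\lambda$ with
$$h(\lambda'e)<c'\lambda',\qquad h(\lambda e)<c'\lambda .$$
Fix $m$ and $\eta>0$ with $h_m(\lambda e)+2\eta\le c\lambda$. Let $\varphi$ be the periodic eigenfunction for $h_m(\lambda e)$, normalized by $\min\varphi=1$.

In Steps 1–4 we put $s=x\cdot e-ct$ and $E=e^{-\lambda s}\varphi$. By (2.1),
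$$E_t-LE\ge(\zeta_m+2\eta)E. \tag{5.2}$$
Put $b_0=1+\|\zeta_m\|_\infty$. Choose $\delta\in(0,\max p_\infty)$ and $K>0$ such that
$$g_m\le\zeta_m+\eta\ \text{ for }u\le\delta,\qquad g_m-K\le-b_0\ \text{ for }u\le M.$$
The same bounds hold for $g_n$ when $n\ge m$.

Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,0]$ and $\beta=K$ on $[1,\infty)$. For $n\ge m$ consider the equation with moving absorption
$$w_t-Lw=f_n(x,w)-\beta(s)w\quad\text{in }\mathbb R^N. \tag{5.3}$$

**Step 1: a monotone pulsating solution.** Let $w_n^\tau$ solve (5.3) for $t>\tau$, with $w_n^\tau(\tau,\cdot)=p_n$. Since $p_n$ is a supersolution, $w_n^\tau$ decreases, as $\tau\downarrow-\infty$, to an entire solution $w_n$. This solution lies above every entire subsolution with values in $[0,p_n]$.

Equation (5.3) is invariant under $(t,x)\mapsto(t+k\cdot e/c,\,x+k)$ for $k\in\Lambda$. By maximality, so is $w_n$. For $a>0$, the function $w_n(t-a,x)$ is a subsolution because $\beta$ is nondecreasing, so it lies below $w_n$.

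Thus $w_n=W_n(s,x)$, with $W_n$ periodic in $x$ and nonincreasing in $s$.

**Step 2: $W_n(-\infty,\cdot)=p_n$.** This limit is a steady state of (1.1) with values in $[0,p_n]$. By the strong maximum principle and the minimality of $p_n$, it suffices to show that $w_n\not\equiv0$.

Let $v$ solve (1.1) with datum $v_0=\frac13(\min p_n)\mathbf 1_{\{x\cdot e\le0\}}$. Since $c<c_n^*(e)$, (K3) provides $k\in\Lambda$ such that $T=k\cdot e/c>0$ and $v(T,\cdot)\ge2v_0(\cdot-k)$.

Let $v^R$ solve (5.3) with $\beta(s-R)$ in place of $\beta(s)$, and with datum $v_0$. Since $v\le Ce^{Ct-x\cdot e}$, the product $\beta(s-R)v$ tends to $0$ uniformly on $[0,T]\times\mathbb R^N$ as $R\to\infty$. Hence $v^R\to v$ uniformly there. Fix $R$ such that
$$v^R(T,\cdot)\ge v_0(\cdot-k).$$

For $j\ge1$, the function $w_n^{R/c-jT}(t+R/c,x)$ solves the same equation as $v^R$. At $t=-jT$ it equals $p_n\ge v_0(\cdot+jk)$. The equation is invariant under $(t,x)\mapsto(t+T,x+k)$, so $j$ successive comparisons show that this function is at least $v_0$ at $t=0$. Letting $j\to\infty$ gives $w_n(R/c,\cdot)\ge v_0$.

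**Step 3: decay, uniformly in $n$.** On $\{s>1\}$, the function $w_n^\tau$ is a subsolution for $\partial_t-L+b_0$. By (5.2) and comparison,
$$w_n^\tau\le Me^\lambda E+Me^{-b_0(t-\tau)}.$$
This bound is trivial for $s\le1$. Hence $w_n\le Me^\lambda E$ everywhere.

Together with Step 2, this gives numbers $X_n$, bounded above, such that $\max_xW_n(X_n,x)=\delta$.

On $\{s>X_n\}$ we have $w_n\le\delta$, so $w_n$ is a subsolution there for $\partial_t-L-(\zeta_m+\eta)$. By (5.2), the function
$$\big(\delta e^{\lambda X_n}+Me^\lambda e^{-\eta(t-\tau)}\big)E$$
is a supersolution for the same operator. It dominates $w_n$ on $\{s=X_n\}$ and at $t=\tau$. Compare, and then let $\tau\to-\infty$. We obtain
$$W_n(s+X_n,x)\le\delta e^{-\lambda s}\varphi(x)\qquad\text{for }s\ge0,\ n\ge m. \tag{5.4}$$

**Step 4: passage to the limit.** Along a subsequence, $X_n$ converges in $[-\infty,\infty)$. Then $\beta(\cdot+X_n)$ converges locally to a function $\beta_\infty$, which is either $0$ or a translate of $\beta$.

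By interior estimates, a further subsequence of $W_n(s+X_n,x)$ converges locally uniformly in $\mathbb R\times\Omega$ to a solution $w=W(s,x)$ of $\mathcal N[w]=-\beta_\infty(s)w$. The profile $W$ is periodic in $x$ and nonincreasing in $s$. Since $0\le W\le p_\infty$, the Dirichlet condition holds. By (5.4) and gradient estimates up to the boundary,
$$W(s,x)\le Ce^{-\lambda s}d(x). \tag{5.5}$$

We check that $W\not\equiv0$. Choose $x_n$ in a period cell with $W_n(X_n,x_n)=\delta$. We may assume $x_n\to x_*$.

Since $-Lp_n\le C$ uniformly in $n$, the local maximum principle [GT, Theorem 8.17] gives
$$\sup_{B_\sigma(x_*)}p_n\le C\sigma^{-N/2}\|p_n\|_{L^2(B_{2\sigma}(x_*))}+C\sigma^2 .$$
Suppose $x_*\notin\Omega$. By (K2), the limit of the right side as $n\to\infty$ is $O(\sigma)$. For small $\sigma$ this contradicts $p_n(x_n)\ge\delta$.

So $x_*\in\Omega_i$ for some $i$, and $W(0,x_*)=\delta$. In particular Lemma 5.1 applies in $\Omega_i$.

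**Step 5: removing the tail.** We work in $\Omega_i$, and from now on $s=x\cdot e-c't$. Let $\varphi'$ be the Dirichlet eigenfunction for $h^i(\lambda'e)$, and put $E'=e^{-\lambda's}\varphi'$. Then
$$E'_t-LE'=(\zeta+\gamma)E',\qquad \gamma=c'\lambda'-h^i(\lambda'e)>0 .$$
Define
$$v_1=W(s,x)-\varepsilon E',\qquad v_2=W(s+B\varepsilon,x).$$
By (5.1), $v_2$ is a subsolution of (1.2). Wherever $v_1\ge0$,
$$\mathcal N[v_1]\le-(c-c')Y+\varepsilon\big(F_u(x,\theta)-\zeta-\gamma\big)E' \tag{5.6}$$
for some $\theta\in[0,W(s,x)]$. Also
$$v_1-v_2=\int_s^{s+B\varepsilon}Y(s',x)\,ds'-\varepsilon E'.$$

Using Lemma 5.1 and $\varphi'\asymp d$, we choose the constants in the following order.

1. Choose $B$ so large that $v_1>v_2$ on $\{|s|\le1\}$ for all $0<\varepsilon\le1/B$. This uses $Y\asymp d$ on $\{|s|\le2\}$.
2. Choose $R>1$, independent of $\varepsilon$, with two properties. First, $v_1<v_2$ for $s\le-R$; this uses $Y\le Cd$. Second, the bracket in (5.6) is negative for $s\ge R$; this uses (5.5).
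3. Choose $\varepsilon\le1/B$ so small that the right side of (5.6) is nonpositive on $\{|s|\le R\}$.

Now set
$$\underline u=\begin{cases}\max(v_1,v_2)&\text{if }s\le0,\\ \max(v_1,0)&\text{if }s\ge0.\end{cases}$$
On $\{|s|\le1\}$ both expressions equal $v_1$. The branch $v_1$ is active only where $s>-R$ and $v_1\ge0$, and there $\mathcal N[v_1]\le0$. Thus $\underline u$ is a subsolution of (1.2), with $0\le\underline u\le p_\infty$.

By (5.5) and $\lambda>\lambda'$, the function $\underline u$ vanishes for all large $s$. Hence, for some $k\in\Lambda$, we have $\underline u(0,\cdot+k)\le p_\infty\mathbf 1_{\{x\cdot e\le0\}}$. It follows that $U_{p_\infty}(t,x)\ge\underline u(t,x+k)$ for $t\ge0$.

Take $l\in\Lambda$ with $l\cdot e\to\infty$, and put $t_l=(x_*+l)\cdot e/c'$. Then
$$U_{p_\infty}(t_l,\,x_*+l-k)\ge W(1,x_*)>0 .$$
Therefore $c_{p_\infty}(e)\ge c'$, as required. ∎

## 6. The case $J=1$

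Assume $J=1$ throughout this section.

**Lemma 6.1.** *Let $0<c<c_{\rm lin}(e)$. Every solution $u\not\equiv0$ of (1.2) with $0\le u\le M$ satisfies*
$$\limsup_{t\to\infty}\ \sup_{x\cdot e\ge ct}u(t,x)>0 .$$

*Proof.* Put $H(\lambda)=h(\lambda e)$. This function is convex. It is even, because the eigenvalue problems for $\pm\lambda e$ are adjoint. It is $C^1$ by perturbation theory, because the principal eigenvalue is algebraically simple when $J=1$. It is superlinear by (3.2), since $Pe\neq0$ by Theorem A.

We can therefore choose $\lambda>0$ with $c_1:=H'(\lambda)\in(c,c_{\rm lin}(e))$. Then $\gamma:=H(\lambda)-c_1\lambda>0$. Fix $0<\sigma<\min\{c_1-c,\ \gamma/(2\lambda)\}$.

Let $\omega$ be a component on which $u(1,\cdot)>0$. Take $0\le v_0\in C_c^\infty(\omega)$ with $v_0\not\equiv0$. Let $v$ solve $v_t=(L+\zeta)v$ in $\omega$, with zero boundary values and datum $v_0$. Testing against the eigenfunction for $\xi=-\nu e$ gives, for each fixed $\nu\in\mathbb R$,
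$$I_\nu(t):=\int_\omega v(t,x)\,e^{\nu x\cdot e}\,d(x)\,dx\asymp e^{H(\nu)t}.$$

The regions $\{\pm(x\cdot e-c_1t)\ge\sigma t\}$ contribute to $I_\lambda(t)$ at most
$$e^{(\mp\varepsilon c_1-\varepsilon\sigma)t}I_{\lambda\pm\varepsilon}(t).$$
For small $\varepsilon>0$ this is $o(e^{H(\lambda)t})$, because $H'(\lambda)=c_1$.

Comparison with plane exponentials in all directions gives $v\le Ce^{Ct-(\lambda+1)|x|}$. So for large $C_1$, the region $\{|x|\ge C_1t\}$ also contributes $o(e^{H(\lambda)t})$. Hence, for large $t$,
$$\int_{G_t}v(t,x)\,d(x)\,dx\ge C^{-1}e^{(\gamma-\lambda\sigma)t},\qquad G_t=\{x\in\omega:\ |x|\le C_1t,\ |x\cdot e-c_1t|\le\sigma t\}.$$

Only finitely many components of $\Omega$ meet a period cell. Therefore $\omega=\omega^0+\Gamma_\omega$ for some bounded $\omega^0\subset\omega$, and $G_t$ meets $O(t^N)$ of these translates. For one of them, say $\omega^0+k$, we have
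$$k\cdot e\ge(c_1-\sigma)t-C,\qquad\int_{\omega^0+k}v(t,x)\,d(x)\,dx\ge C^{-1}t^{-N}e^{(\gamma-\lambda\sigma)t}.$$

The Dirichlet heat kernel $\mathcal G$ of $L+\zeta$ in $\omega$ is $\Gamma_\omega$-invariant. By Hopf's lemma, $\mathcal G(1,x,y)\ge C^{-1}d(y)$ for $x\in\operatorname{supp}v_0$ and $y\in\omega^0$. Taking $T=t+1$ large, we obtain $k\in\Gamma_\omega$ with
$$k\cdot e>cT,\qquad v(T,\cdot)\ge e^{\gamma T/2}v_0(\cdot-k).$$

For small $a>0$, we have $u(1,\cdot)\ge av_0$, and $ae^{-\gamma t/2}v$ is a subsolution of (1.2) on $[0,T]$. By induction, $u(1+jT,\cdot)\ge av_0(\cdot-jk)$ for all $j\ge0$. This proves the lemma. ∎

Lemma 6.1 shows that $c_p(e)$, $c_{p_\infty}(e)$ and the speed of any front are all at least $c_{\rm lin}(e)$. With Section 5, this completes the proof of Theorem C.

**Lemma 6.2.** *For every periodic $\phi\in H^1_{\rm loc}(\overline\Omega)$ vanishing on $\partial\Omega$,*
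$$\int F_u(x,p)\phi^2\le\int|\nabla\phi|_A^2, \tag{6.1}$$
*where the integrals are over the part of $\Omega$ in one period cell.*

*Proof.* Suppose not. Then there is a smooth periodic $b$, with $b<F_u(\cdot,p)$ on $\overline\Omega$, such that $L+b$ has a positive principal periodic Dirichlet eigenvalue. Let $\phi\asymp d$ be its eigenfunction. For small $\varepsilon>0$, the function $p-\varepsilon\phi$ is positive in $\Omega$ and
$$-L(p-\varepsilon\phi)\ge F(x,p)-\varepsilon b\phi\ge F(x,p-\varepsilon\phi).$$
The solution starting from $p-\varepsilon\phi$ therefore stays below it. This contradicts (K2). ∎

### Proof of Theorem D

**Existence.** In general $p_\infty$ need not equal $p$, so we modify the reaction above $p$.

Extend $p$ by $0$ outside $\Omega$. Let $\varpi$ be a continuous modulus of continuity of $F_u$ on $\overline\Omega\times[0,M]$. Put $\Psi(y)=y^2+\int_0^y\varpi$ for $y\ge0$, and $\Psi(y)=0$ for $y\le0$. Then $\Psi\in C^1(\mathbb R)$, and the functions
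$$\tilde f_n(x,u)=f_n(x,u)-\Psi(u-p(x))$$
satisfy all the standing assumptions.

The new reaction has the same linearization at $0$, and it agrees with $F$ for $0\le u\le p(x)$. Hence $c_{\rm lin}$, the minimal state $p$ and the speed $c_p$ are unchanged.

Let $\tilde p_\infty$ be the new limiting state, and put $y=\tilde p_\infty-p\ge0$. By the choice of $\Psi$,
$$-Ly\le F_u(x,p)y-y^2 .$$
Multiplying by $y$ and using (6.1) gives $\int y^3\le0$. So $\tilde p_\infty=p$.

By Theorem C, the limiting speed of the modified sequence is $c_p(e)$. Theorem A then gives $C^{-1}|Pe|\le c_p(e)\le C|Pe|$. For every $c>0$ with $c\ge c_p(e)$, (K4) gives a front connecting $0$ to a positive steady state $q\le p$. This front lies below $p$, so it solves the original problem (1.2). By minimality, $q=p$.

**Nonexistence.** Let $W(x\cdot e-ct,x)$ be a front connecting $0$ to $p$. Its limits as $s\to\pm\infty$ are uniform, by Dini's theorem. We know that $c\ge c_{\rm lin}(e)$. Fix $c'>c$ and put $s=x\cdot e-c't$. We show that $c_p(e)\le c'$.

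We first construct $E_j=e^{-\lambda_js}\varphi_j$ for $j=1,2$, with $\varphi_j\asymp d$ and $0<\lambda_2<\lambda_1$, such that
$$(\partial_t-L)E_j=b_jE_j,\qquad \inf\,(b_1-\zeta)>0,\qquad \inf\,(b_2-F_u(\cdot,p))>0 .$$
For $E_1$, choose $\lambda_1$ with $h(\lambda_1e)<c'\lambda_1$ and use (2.1).

For $E_2$, let $a=\max_x|e|_A^2$. Choose $\lambda_2\in(0,\lambda_1)$ such that $3\eta:=c'\lambda_2-a\lambda_2^2>0$. Take a smooth periodic $b$ with $|b-F_u(\cdot,p)|\le\eta$. Let $(\ell,\varphi_2)$ be the principal Dirichlet eigenpair of $L+b$ at $\xi=\lambda_2e$. Multiplying its equation by $e^{\lambda_2x\cdot e}\varphi_2$ and using (6.1), we get
$$\ell\int\varphi_2^2=\int\big(b+\lambda_2^2|e|_A^2\big)\varphi_2^2-\int|\nabla\varphi_2|_A^2\le(\eta+a\lambda_2^2)\int\varphi_2^2 .$$
So $b_2=b+c'\lambda_2-\ell\ge F_u(\cdot,p)+\eta$, as required.

Put $v_j=W(s,x)+\varepsilon E_j$ with $0<\varepsilon\le1$. Wherever $v_j\le p$, (5.1) with $\beta=0$ gives
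$$\mathcal N[v_j]=(c'-c)Y+\varepsilon\big(b_j-F_u(x,\theta)\big)E_j\qquad\text{for some }\theta\in[W,v_j].$$
Choose $R$ large, independent of $\varepsilon$, so that the following hold.

* For $s\ge R$, we have $v_1<v_2$, and $v_1$ is so small that the bracket for $j=1$ is positive.
* For $s\le-R$, we have $v_2<v_1$, and $W$ is so close to $p$ that the bracket for $j=2$ is positive.

On $\{|s|\le R\}$ we have $Y\asymp d\asymp E_j$. So both $\mathcal N[v_j]$ are nonnegative there once $\varepsilon$ is small.

Hence $\bar u=\min(p,v_1,v_2)$ is a supersolution of (1.2). Since $p\le Cd$, it equals $p$ for all sufficiently negative $s$. It tends to $0$ uniformly as $s\to+\infty$. A time translate of $\bar u$ therefore dominates $U_p$, and $c_p(e)\le c'$. Let $c'\downarrow c$. ∎

## 7. Examples

In all three examples $N=2$ and $A=I$.

**An explicit blocking rate.** Let $\Omega$ be the union of the discs of radius $R$ centred at the points of $\mathbb Z^2$, with $1-1/\sqrt2\le R<1/2$. Take
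$$f_n=f_0-n\min\{1,\,n\operatorname{dist}(x,\Omega)\}\,u ,$$
so that $\kappa_n=\sqrt n$ and $\rho=1$ outside $\overline\Omega$.

The gap between two discs whose centres differ by $k\ne0$ is $|k|-2R$. This is at least $(1-2R)(|k_1|+|k_2|)$, with equality for neighbouring discs. So $D(0,k)=(1-2R)(|k_1|+|k_2|)$. Theorem B gives, for every $F$ with $r>0$ and every direction $e=(\cos\phi,\sin\phi)$,
$$c_n^*(e)\sim\frac{r\,\max(|\cos\phi|,|\sin\phi|)}{(1-2R)\sqrt n}.$$

**The linear term can dominate in Theorem C.** Let $F=u(\zeta-u)$ with $\zeta$ constant, and let $e=(1,0)$. Let $\Omega$ consist of a periodic family of discs with principal eigenvalue $r>0$, together with horizontal strips of width $\ell$ disjoint from them. Suppose $r_1:=\pi^2/\ell^2-\zeta>0$.

Then $p_\infty=0$ in the strips, so $c_{p_\infty}(e)=0$. However, $h(\lambda e)=\max(r,\lambda^2-r_1)$, and so
$$c^*(e)=\frac{r}{\sqrt{r+r_1}}>0 .$$
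The population grows in the discs and travels through the strips. This is analogous to anomalous spreading in cooperative systems [WLL].

**The nonlinear term can dominate.** Let $\Omega$ consist of periodically repeated horizontal strips of width $\pi$. Let $F=u(1-u)(2+bu)$ with $b\ge0$, let $M=1$, and let $e=(1,0)$. Then $c_{\rm lin}(e)=2$ for all $b$.

Fix a small nonzero bump $v_0\ge0$ that lies below $p\,\mathbf 1_{\{x\cdot e\le0\}}$ for $b=0$, and hence for all $b$. The solution $u^b$ with datum $v_0$ satisfies $u^b\ge u^0$, so $F(u^b)\ge b\,(u^0)^2(1-u^b)$. Thus $u^b(1,\cdot)\to1$ locally uniformly in the strip as $b\to\infty$.

For any horizontal $k\in\Lambda$ and large $b$, we therefore have $u^b(1,\cdot)\ge v_0(\cdot-k)$. Iteration gives $c_{p_\infty}(e)\ge c_p(e)\ge k\cdot e$. Hence $c_{p_\infty}(e)\to\infty$ as $b\to\infty$.

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton University Press, 1982.

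[AG] M. Alfaro, T. Giletti, Varying the direction of propagation in reaction-diffusion equations in periodic media, arXiv:1502.00209.

[D] R. Ducasse, Propagation properties of reaction-diffusion equations in periodic domains, *Anal. PDE* 13 (2020), no. 8.

[DR] R. Ducasse, L. Rossi, Blocking and invasion for reaction-diffusion equations in periodic media, arXiv:1711.07389.

[ES] L. C. Evans, P. E. Souganidis, A PDE approach to geometric optics for certain semilinear parabolic equations, *Indiana Univ. Math. J.* 38 (1989).

[FM] P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Ration. Mech. Anal.* 65 (1977).

[G] H. Guo, Pushed fronts of monostable reaction-diffusion-advection equations, arXiv:2108.06546.

[GH] J.-S. Guo, F. Hamel, Propagation and blocking in periodically hostile environments, *Arch. Ration. Mech. Anal.* 204 (2012). Numbering follows the 2011 arXiv version.

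[GHR] H. Guo, F. Hamel, L. Rossi, Reaction-diffusion equations in periodic media: spreading speeds and spreading sets, arXiv:2609.18795.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[HNR] F. Hamel, G. Nadin, L. Roques, A viscosity solution method for the spreading speed formula in slowly varying media, *Indiana Univ. Math. J.* 60 (2011).

[LZ] X. Liang, X.-Q. Zhao, Spreading speeds and traveling waves for abstract monostable evolution systems, *J. Funct. Anal.* 259 (2010), 857–903.

[MN] C. B. Muratov, M. Novaga, Front propagation in infinite cylinders. I. A variational approach, *Commun. Math. Sci.* 6 (2008), 799–826.

[R] L. Rossi, The Freidlin–Gärtner formula for general reaction terms, arXiv:1503.09010.

[Ro] F. Rothe, Convergence to pushed fronts, *Rocky Mountain J. Math.* 11 (1981).

[SKT] N. Shigesada, K. Kawasaki, E. Teramoto, Traveling periodic waves in heterogeneous environments, *Theor. Popul. Biol.* 30 (1986).

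[V] J. M. Vega, Travelling wavefronts of reaction-diffusion equations in cylindrical domains, *Comm. Partial Differential Equations* 18 (1993), 505–531.

[W] H. F. Weinberger, On spreading speeds and traveling waves for growth and migration models in a periodic habitat, *J. Math. Biol.* 45 (2002), 511–548.

[WLL] H. F. Weinberger, M. A. Lewis, B. Li, Anomalous spreading speeds of cooperative recursion systems, *J. Math. Biol.* 55 (2007), 207–222.
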